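\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\bar{\Omega}}
\newcommand{\M}{\mathcal{M}(\bar{\Omega})}
\newcommand{\V}{\mathcal{V}(F,\Omega)}
\newcommand{\cone}{\mathcal{S}}
\newcommand{\pos}{C^2_+(\bar{\Omega})}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\trace}{trace}

\title{The Bellman equation at resonance: a short proof of the
minimax formula and the solvability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armstrong proved a Donsker--Varadhan formula for the first
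half-eigenvalue of a concave, positively homogeneous elliptic operator,
and showed that the minimizing measures govern the Dirichlet problem at
resonance. We give a short proof of both theorems under the original
hypotheses. One separation argument in $L^n$ supplies the minimizing
measures, the supersolution and the subsolution. Besides the existence of
the principal eigenfunctions, the only elliptic theory we use is the
classical theory of proper equations.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $L=-a^{ij}(x)\partial_i\partial_j+b^j(x)\partial_j+c(x)$ be uniformly
elliptic in a smooth bounded domain $\Omega\subseteq\R^n$. Donsker and
Varadhan \cite{DV1,DV2} found that its principal eigenvalue is
\begin{equation*}
\lambda_1(L,\Omega)=\min_{\mu\in\M}\ \sup_{u\in\pos}\
\int_{\Ob}\frac{Lu}{u}\,d\mu,
\end{equation*}
where $\mu$ runs over the Borel probability measures on $\Ob$ and $u$
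over the $C^2$ functions which are positive on $\Ob$. The density of the
minimizer is the product of the principal eigenfunctions of $L$ and
$L^*$. By the Fredholm alternative, the minimizer therefore determines
the functions $f$ for which $Lu=\lambda_1u+f$ has a solution vanishing on
$\partial\Omega$.

A Bellman operator $F[u]=F(D^2u,Du,u,x)$, that is, an infimum of such
linear operators, has two principal half-eigenvalues
$\lambda_1^+(F,\Omega)\le\lambda_1^-(F,\Omega)$, with eigenfunctions
$\varphi_1^+>0$ and $\varphi_1^-<0$. This was discovered by Lions
\cite{Lions} and extended by Quaas and Sirakov \cite{QS}. Although $F$
has no adjoint, Armstrong \cite{A} showed that much of the linear picture
survives. The purpose of this paper is to give a simpler proof of his two
main theorems, which are the following.

\begin{thm}[{\cite[Theorem 1.1]{A}}]\label{thm:minimax}
Let $\Omega\subseteq\R^n$ be a smooth bounded domain, and let $F$ satisfy
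conditions {\rm(F1)--(F4)} of Section~\ref{sec:preliminaries}. Then
\begin{equation}\label{eq:minimax}
\lambda_1^+(F,\Omega)=\min_{\mu\in\M}\ \sup_{u\in\pos}\
\int_{\Ob}\frac{F[u]}{u}\,d\mu .
\end{equation}
Every minimizer has the form $d\mu=\varphi_\mu^*\varphi_1^+\,dx$, where
$\varphi_\mu^*\in L^{n/(n-1)}(\Omega)$ is positive almost everywhere.
\end{thm}

We write $\V$ for the set of minimizers. The second theorem concerns the
problem
\begin{equation}\label{eq:DP}
\left\{\begin{aligned}
&F[u]=\lambda_1^+(F,\Omega)u+f&&\text{in }\Omega,\\
&u=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{A}}]\label{thm:resonance}
Under the same hypotheses, let $f\in C(\Omega)\cap L^n(\Omega)$. If
\eqref{eq:DP} has a viscosity solution, then
\begin{equation}\label{eq:necessary}
\max_{\mu\in\V}\int_\Omega f\varphi_\mu^*\,dx\le0 .
\end{equation}
If the inequality \eqref{eq:necessary} is strict and
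$\lambda_1^+(F,\Omega)<\lambda_1^-(F,\Omega)$, then \eqref{eq:DP} has a
viscosity solution.
\end{thm}

In \cite{A}, formula \eqref{eq:minimax} is deduced from a maximin formula
by Sion's theorem. The densities are then found by following the blow-up
of the solutions of $F[u]=\lambda u+f$ as $\lambda\nearrow\lambda_1^+$.
This step rests on an Alexandroff--Bakelman--Pucci (ABP) inequality with
constant of order $(\lambda_1^+-\lambda)^{-1}$, proved in an appendix by
the method of Berestycki, Nirenberg and Varadhan \cite{BNV}.
Theorem~\ref{thm:resonance} takes a second duality argument, a truncation
of $f$, and the existence theory for $\lambda<\lambda_1^-$.

We know of no other proof of the two theorems. Felmer, Quaas and Sirakov
\cite{FQS} found independently that the solvability of \eqref{eq:DP} has
a threshold along each line $f=h-t\varphi_1^+$, but they did not express
it through measures. Related variational formulas for controlled
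diffusions are given in \cite{AB,ABo}. For recent results in the range
$\lambda_1^+<\lambda<\lambda_1^-$, see Pasinato and Sirakov \cite{PS}.

\medskip

In our proof the spectral parameter never moves. We normalize
$\lambda_1^+=0$ and invert only the proper operator $F[u]+ku$, for one
fixed $k$. The argument consists of two propositions. The first says that
a minimizing measure, divided by $\varphi_1^+$, satisfies the adjoint
inequality $\int F[u]\,d\nu\le0$. Suitable choices of $u$ in this
inequality give the density, its positivity, and \eqref{eq:necessary}.
The second says that the functions $f$ admitting a nonnegative
supersolution form a cone with nonempty interior in $L^n(\Omega)$, whose
supporting functionals are minimizing measures. Applied to $\varphi_1^+$,
$f$ and $F[\varphi_1^-]$ in turn, it yields a minimizer, a supersolution
and a subsolution. We thus need none of the tools of \cite{A} listed
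above: the maximin formula, Sion's theorem, the blow-up analysis, the
refined ABP inequality, the truncation, or existence theorems for
nonproper equations. The simplicity and domain monotonicity of
$\lambda_1^+$ are not used either.

Several devices are taken from \cite[Section 3]{A}. These are the cone
and the idea of identifying its polar, the test functions
$\varphi_1^++su$, and testing with a solution of a Dirichlet problem plus
a constant. The estimate which gives us an interior point appears there
in the truncation step. Our test function $v\log(u/v)$ is the derivative
at $\alpha=0$ of the geometric means $u^\alpha v^{1-\alpha}$ used in
\cite{A}, and the concavity behind them goes back to \cite{DV1}.
Comparison of a solution of the proper equation with $\varphi_1^+$ is
also used in \cite[Section 3]{FQS}. Duality with cones of subsolutions
underlies the Mather measures of Ishii, Mitake and Tran \cite{IMT}, and
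the final monotone iteration is classical \cite{Sat}.

\medskip

Section~\ref{sec:preliminaries} lists the hypotheses and the results we
quote. Both theorems are proved in Section~\ref{sec:main}. Two examples
in Section~\ref{sec:examples} illustrate the hypotheses of
Theorem~\ref{thm:resonance}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and hypotheses}

The set $\Omega$ is open, bounded, connected and smooth. We write
$\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $n'=n/(n-1)$, with
$n'=\infty$ if $n=1$. Recall that $C^2(\Ob)$ is dense in
$W^{2,n}(\Omega)$, which embeds in $C^{1/2}(\Ob)$. Equations and
inequalities for $W^{2,n}$ functions are meant almost everywhere.

Given $0<\gamma\le\Gamma$, let $\mathcal P^+(M)$ and $\mathcal P^-(M)$ be
the maximum and minimum of $-\trace(AM)$ over symmetric matrices with
$\gamma I\le A\le\Gamma I$. The hypotheses of \cite{A} on $F(M,p,z,x)$,
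where $M$ is a symmetric matrix, $p\in\R^n$, $z\in\R$ and $x\in\Ob$, are
these:
\begin{enumerate}
\item[(F1)] For every $K>0$ there are $B_K$ and $\beta\in(\frac12,1]$
such that, for $|p|,|z|\le K$,
\[
|F(M,p,z,x)-F(M,p,z,y)|\le B_K|x-y|^\beta(|M|+1).
\]
\item[(F2)] For some $0<\gamma\le\Gamma$ and $\delta_0,\delta_1>0$,
\begin{multline*}
\mathcal P^-(M-N)-\delta_1|p-q|-\delta_0|z-w|
\le F(M,p,z,x)-F(N,q,w,x)\\
\le\mathcal P^+(M-N)+\delta_1|p-q|+\delta_0|z-w|.
\end{multline*}
\item[(F3)] $F(tM,tp,tz,x)=tF(M,p,z,x)$ for $t\ge0$.
\item[(F4)] $F$ is concave in $(M,p,z)$.
\end{enumerate}
The map $u\mapsto F[u]$ is then continuous from $C^2(\Ob)$ to $C(\Ob)$
and from $W^{2,n}(\Omega)$ to $L^n(\Omega)$. By (F3) and (F4), $F$ is
superadditive in $(M,p,z)$. In particular,
\begin{equation}\label{eq:super}
F[u+v]\ge F[u]+F[v].
\end{equation}

\subsection{Principal half-eigenvalues}

The half-eigenvalues $\lambda_1^\pm=\lambda_1^\pm(F,\Omega)$ are the
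unique numbers for which there are viscosity solutions
$\varphi_1^\pm\in C(\Ob)$ of
\begin{equation*}
F[\varphi_1^\pm]=\lambda_1^\pm\varphi_1^\pm
\quad\text{and}\quad\pm\varphi_1^\pm>0\quad\text{in }\Omega,
\qquad\varphi_1^\pm=0\quad\text{on }\partial\Omega;
\end{equation*}
see \cite{Lions,QS}. We use nothing else about them.

Subtracting $\lambda_1^+z$ from $F$ preserves (F1)--(F4), the
eigenfunctions and $\V$. It lowers $\lambda_1^\pm$ and the integral in
\eqref{eq:minimax} by the same constant. We may therefore assume from now
on that
\begin{equation*}
\lambda_1^+=0,\qquad\text{so that }F[\varphi]=0
\text{ for }\varphi:=\varphi_1^+ .
\end{equation*}

\subsection{The proper equation}

Having made this normalization, fix $k>\delta_0$ and put
$G[u]:=F[u]+ku$. By (F2),
\begin{equation}\label{eq:constants}
F[u+\ep]\ge F[u]-k\ep\qquad\text{for every constant }\ep\ge0 .
\end{equation}
The operator $G$ is increasing in $z$, and we quote three standard facts
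about it.
\begin{enumerate}
\item[(P1)] \emph{Solvability and regularity.} For $g\in L^n(\Omega)$
there is a unique $Tg\in W^{2,n}(\Omega)$ with $G[Tg]=g$ in $\Omega$ and
$Tg=0$ on $\partial\Omega$. If also $g\in C(\Omega)$, then $Tg$ is the
unique viscosity solution of this problem in $C(\Ob)$. If $g$ is H\"older
continuous on $\Ob$, then $Tg\in C^2(\Ob)$.
\item[(P2)] \emph{The classical ABP inequality.} There is $C_0>0$ such
that, if $u,v\in W^{2,n}(\Omega)$ and $u\le v$ on $\partial\Omega$, then
$u-v\le C_0\|(G[u]-G[v])^+\|_n$ in $\Omega$.
\item[(P3)] \emph{The strong maximum principle and Hopf's lemma.} If
$g\le0$ is a nonzero element of $L^n(\Omega)$, then $Tg<0$ in $\Omega$.
If $u\in C^2(\Ob)$ satisfies $u>0$ and $G[u]\ge0$ in $\Omega$, then
$u\ge c\dist(\cdot,\partial\Omega)$ for some $c>0$.
\end{enumerate}
For the first two assertions of (P1), see \cite{W} and \cite{CCKS}. The
third is the global Evans--Krylov theorem for H\"older coefficients
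\cite{Saf}. It applies because (F1) and (F3) bound the H\"older seminorm
of $F(M,p,z,\cdot)$ by $C(|M|+|p|+|z|)$. (For $n=1$, (P1) is an
elementary fact about ordinary differential equations.) Properties (P2)
and (P3) are linear results
\cite[Theorems 9.1 and 9.6, Lemma 3.4]{GT}. Indeed, by (F2) we can write
$G[u]-G[v]=L(u-v)$, where $L$ is uniformly elliptic with bounded
measurable coefficients and nonnegative zeroth order coefficient.

By (P2), the map $T$ preserves order, and
\begin{equation}\label{eq:T}
T0=0,\qquad\|Tg-T\tilde g\|_\infty\le C_0\|g-\tilde g\|_n .
\end{equation}
By (P1), the eigenfunctions
$\varphi_1^\pm=T((k+\lambda_1^\pm)\varphi_1^\pm)$ lie in
$W^{2,n}(\Omega)$. They are therefore H\"older continuous, and so lie in
$C^2(\Ob)$. Finally, $T1\in C^2(\Ob)$ vanishes on $\partial\Omega$, so
Hopf's lemma for $\varphi$ gives a constant $C_1>0$ with
\begin{equation}\label{eq:hopf}
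0\le T1\le C_1\varphi .
\end{equation}

\section{Proof of main results}\label{sec:main}

For $\mu\in\M$ and $u\in\pos$, set
\begin{equation*}
J(\mu,u):=\int_{\Ob}\frac{F[u]}{u}\,d\mu,
\qquad I(\mu):=\sup_{u\in\pos}J(\mu,u).
\end{equation*}

\subsection{Proof of Theorem~\ref{thm:minimax}}

We first describe the measures with $I(\mu)\le0$, and then construct
them.

\begin{prop}\label{prop:adjoint}
Suppose $\mu\in\M$ and $I(\mu)\le0$. Then $I(\mu)=0$ and
$d\mu=\psi\varphi\,dx$, where $\psi>0$ a.e.\ and
$\|\psi\|_{n'}\le k^2C_0C_1$. Moreover,
\begin{equation}\label{eq:adjoint}
\int_\Omega F[u]\,\psi\,dx\le0\qquad
\text{for all $u\in W^{2,n}(\Omega)$ with $u\ge0$ on $\partial\Omega$.}
\end{equation}
\end{prop}

\begin{proof}
For $\ep>0$, the function $h:=T1+\ep\in\pos$ satisfies $F[h]\ge1-kh$ by
\eqref{eq:constants}. From \eqref{eq:hopf} and $J(\mu,h)\le0$ we get
\begin{equation*}
\int_{\Ob}\frac{d\mu}{C_1\varphi+\ep}\le\int_{\Ob}\frac{d\mu}{h}\le k .
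\end{equation*}
Letting $\ep\to0$, we see that $\mu(\partial\Omega)=0$ and that the
measure $d\nu:=d\mu/\varphi$ on $\Omega$ has mass at most $kC_1$.

Let $u\in C^2(\Ob)$ be positive on $\partial\Omega$. The set $\{u\le0\}$
is a compact subset of $\Omega$, so for small $s>0$ we have
$\varphi+su\in\pos$ and $\varphi+su\ge\varphi/2$. By \eqref{eq:super},
\begin{equation*}
0\ge I(\mu)\ge J(\mu,\varphi+su)
\ge s\int_\Omega F[u]\,\frac{\varphi}{\varphi+su}\,d\nu .
\end{equation*}
As $s\to0$, the last integral tends to $\int F[u]\,d\nu$ by dominated
convergence. Hence $I(\mu)=0$ and
\begin{equation}\label{eq:adjoint-smooth}
\int_\Omega F[u]\,d\nu\le0 .
\end{equation}
By adding a small constant to $u$, we obtain \eqref{eq:adjoint-smooth}
also when $u$ is only nonnegative on $\partial\Omega$.

For $g\in C^\infty(\Ob)$ we may thus take $u=Tg$. Since $F[Tg]=g-kTg$,
\eqref{eq:T} gives
\begin{equation*}
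\int_\Omega g\,d\nu\le k\int_\Omega Tg\,d\nu\le k^2C_0C_1\|g\|_n .
\end{equation*}
This holds for $-g$ as well, so $d\nu=\psi\,dx$ with $\psi\ge0$ and
$\|\psi\|_{n'}\le k^2C_0C_1$. Now \eqref{eq:adjoint} follows from
\eqref{eq:adjoint-smooth}: approximate $u+\ep$ by $C^2(\Ob)$ functions in
$W^{2,n}(\Omega)$, and hence uniformly, and then let $\ep\to0$.

Finally, suppose that $E:=\{\psi=0\}$ has positive measure. Then
$u:=T(-\mathbf 1_E)$ is negative in $\Omega$ by (P3), and
$\int F[u]\psi\,dx=-k\int u\psi\,dx>0$. This contradicts
\eqref{eq:adjoint}.
\end{proof}

Next, consider the set
\begin{equation*}
\cone:=\left\{g\in L^n(\Omega):\ g\le F[u]
\text{ for some nonnegative }u\in W^{2,n}(\Omega)\right\}.
\end{equation*}
It contains all nonpositive functions in $L^n(\Omega)$, and it is a
convex cone by (F3) and \eqref{eq:super}.

\begin{prop}\label{prop:separation}
If $f\in L^n(\Omega)$ is not an interior point of $\cone$, then there is
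a probability measure $d\mu=\psi\varphi\,dx$, with
$\psi\in L^{n'}(\Omega)$, such that $I(\mu)\le0$ and
$\int_\Omega f\psi\,dx\ge0$.
\end{prop}

\begin{proof}
If $\|g\|_n\le(kC_0)^{-1}$, then $u:=T|g|$ is nonnegative and
$F[u]=|g|-ku\ge g-1$ by \eqref{eq:T}. Thus $-1$ is an interior point of
$\cone$. By the Hahn--Banach theorem, and because $\cone$ is a cone,
there is a nonzero $\psi\in L^{n'}(\Omega)$ with
\begin{equation}\label{eq:separate}
\int_\Omega g\psi\,dx\le0\le\int_\Omega f\psi\,dx
\qquad\text{for all }g\in\cone .
\end{equation}
Taking $g\le0$ shows that $\psi\ge0$. We scale $\psi$ so that
$d\mu:=\psi\varphi\,dx$ has mass one.

It remains to show that $J(\mu,u)\le0$ for each $u\in\pos$. By (F3) we
may assume $u\ge e(\varphi+1)$. For $0<\ep<1$, put
\begin{equation*}
v:=\varphi+\ep,\qquad\theta:=\log(u/v),\qquad w:=v\theta .
\end{equation*}
Then $1\le\theta\le\log(\|u\|_\infty/\ep)$ and $w\in\pos$.
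Differentiating twice gives
\begin{equation*}
(D^2w,Dw,w)=\frac vu\,(D^2u,Du,u)+(\theta-1)\,(D^2v,Dv,v)
-(v\,D\theta\otimes D\theta,0,0).
\end{equation*}
By ellipticity, the last term can only increase $F$. Superadditivity and
\eqref{eq:constants} therefore yield
\begin{equation*}
F[w]\ge\frac vu\,F[u]+(\theta-1)F[v]
\ge(\varphi+\ep)\frac{F[u]}{u}-k\ep\theta .
\end{equation*}
The right side thus belongs to $\cone$, and it converges uniformly to
$\varphi F[u]/u$ as $\ep\to0$. By \eqref{eq:separate}, $J(\mu,u)\le0$.
\end{proof}

To finish the proof, we check that $\varphi\notin\cone$. Suppose that
$u\in W^{2,n}(\Omega)$ is nonnegative and $F[u]\ge\varphi$, and let
$t\ge0$ be the largest number with $u\ge t\varphi$. Then
\begin{equation*}
G[u]\ge(1+kt)\varphi=G[(t+1/k)\varphi],
\end{equation*}
so $u\ge(t+1/k)\varphi$ by (P2), a contradiction.

Proposition~\ref{prop:separation} with $f=\varphi$ now provides a measure
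with $I(\mu)\le0$. By Proposition~\ref{prop:adjoint}, $I$ takes no
negative values. Hence $\min I=0=\lambda_1^+$, which is
\eqref{eq:minimax}, and
\begin{equation}\label{eq:V}
\V=\{\mu\in\M:I(\mu)\le0\}.
\end{equation}
The function $\psi$ of Proposition~\ref{prop:adjoint} is the required
$\varphi_\mu^*$. \qed

\subsection{Proof of Theorem~\ref{thm:resonance}}

We first note that the maximum in \eqref{eq:necessary} is attained. The
set \eqref{eq:V} is weak-star compact, since each $J(\cdot,u)$ is
continuous. The map
$\mu\mapsto\int f\varphi_\mu^*\,dx=\int(f/\varphi)\,d\mu$ is continuous
on it for $f\in C_c(\Omega)$, and hence for all $f\in L^n(\Omega)$ by the
uniform bound on $\|\varphi_\mu^*\|_{n'}$.

If $u$ is a viscosity solution of \eqref{eq:DP}, then $u=T(f+ku)$ by
(P1). Thus $u\in W^{2,n}(\Omega)$ and $F[u]=f$ a.e., and
\eqref{eq:adjoint} gives \eqref{eq:necessary}.

Conversely, suppose that \eqref{eq:necessary} is strict and
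$\lambda_1^->0$. Then both $f$ and
$F[\varphi_1^-]=\lambda_1^-\varphi_1^-$ have negative integral against
every $\varphi_\mu^*$. By Proposition~\ref{prop:separation} and
\eqref{eq:V}, both are interior points of $\cone$. In particular,
$f\in\cone$ and $F[\varphi_1^-]-f/t\in\cone$ for some large $t>0$. Hence
there are nonnegative functions $\overline u,v\in W^{2,n}(\Omega)$ with
\begin{equation*}
F[\overline u]\ge f,\qquad F[v]\ge F[t\varphi_1^-]-f .
\end{equation*}
Set $\underline u:=t\varphi_1^--v$. Then
$\underline u\le0\le\overline u$, and by \eqref{eq:super},
\begin{equation*}
F[\underline u]\le F[t\varphi_1^-]-F[v]\le f\le F[\overline u].
\end{equation*}

The map $\Phi(u):=T(f+ku)$ preserves order, and it is continuous on
$L^n(\Omega)$ by \eqref{eq:T}. The last display and (P2) give
$\underline u\le\Phi(\underline u)$ and
$\Phi(\overline u)\le\overline u$. The iterates $\Phi^j(\overline u)$
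therefore decrease and stay above $\underline u$, so they converge in
$L^n(\Omega)$ to a fixed point $u=T(f+ku)\in W^{2,n}(\Omega)$. Since
$f+ku\in C(\Omega)\cap L^n(\Omega)$, (P1) shows that $u$ is a viscosity
solution of \eqref{eq:DP}. \qed

\section{Examples}\label{sec:examples}

The existence part of Theorem~\ref{thm:resonance} assumes two strict
inequalities. Neither can be dropped.

\begin{exam}\label{exam:linear}
Let $F$ be linear, so that $\lambda_1^+=\lambda_1^-=0$. Applying
\eqref{eq:adjoint} to $\pm u$ gives $\int F[u]\varphi_\mu^*\,dx=0$
whenever $u\in W^{2,n}(\Omega)$ vanishes on $\partial\Omega$. In other
words, $\varphi_\mu^*$ is an eigenfunction of the adjoint. If
\eqref{eq:necessary} is strict, our argument still produces the
supersolution $\overline u$, but \eqref{eq:DP} has no solution.
\end{exam}

\begin{exam}\label{exam:borderline}
Equality in \eqref{eq:necessary} does not decide solvability, as is shown
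in \cite[Example 4.3]{A}. Here is a semilinear instance. Let $n\ge2$, let
$(\sigma,\varphi)$ be the principal Dirichlet eigenpair of $-\Delta$, and
put
\begin{equation*}
F[u]:=-\Delta u-\sigma u+\min\{u,0\}.
\end{equation*}
Then $\lambda_1^+=0$ and $\lambda_1^-=1$. On positive functions $F$
agrees with $-\Delta-\sigma$, so $\varphi_\mu^*$ is a multiple of
$\varphi$ by Example~\ref{exam:linear}. Equality in \eqref{eq:necessary}
thus means that $\int f\varphi\,dx=0$. In that case, integrating the
equation against $\varphi$ shows that every solution is nonnegative.

For $f=0$ there are solutions. On the other hand, fix
$x_0\in\partial\Omega$ and $R>e\diam\Omega$, and let
\begin{equation*}
u_0:=-\varphi\log\log(R/r),\qquad r:=|x-x_0|,\qquad
f:=-\Delta u_0-\sigma u_0 .
\end{equation*}
Since $\varphi\le Cr$, we have $|D^2u_0|\le C/(r\log(R/r))$. Hence
$u_0\in W^{2,n}(\Omega)$, $f\in C(\Omega)\cap L^n(\Omega)$ and
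$\int f\varphi\,dx=0$. A solution of \eqref{eq:DP}, being nonnegative,
would solve the linear equation, and so would equal $u_0+t\varphi$ for
some $t$. Each of these functions is negative near $x_0$, so there is no
solution.
\end{exam}

\end{document}
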